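# Sparse Quantum Discrete Fourier Transform with Classical Output and Length-Independent Query Cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** The discrete Fourier transform (DFT) of a typical signal is dominated by a few coefficients. To find $k$ of them in a signal of length $N$, the Grover-based quantum DFT reads all $N$ samples. The best classical algorithms read $O(k\log N)$ samples, which is nearly optimal classically. This paper presents a sparse quantum DFT with classical output (SQDFT) whose number of queries does not depend on $N$. For an arbitrary complex signal in any dimension, it returns $2k$ coefficients whose squared error is at most $1+\varepsilon$ times that of the best $k$-term approximation. It makes $O(k\varepsilon^{-3/2}+k\log\min\{2k,R\})$ queries, where $R$ bounds the signal-to-noise ratio and may be infinite. A lower bound $\Omega(k/\sqrt\varepsilon)$ is also proved. At fixed accuracy, the query complexity is therefore $\Theta(k)$ for bounded signal-to-noise ratio and $O(k\log k)$ with no assumption. The method also estimates the convolution of two arbitrary signals with a number of queries independent of their length.

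## I. Introduction

### A. Introduction of the Sparse Discrete Fourier Transform

Compression and filtering use the large DFT coefficients of a signal and discard the rest.

Let a signal be a function $x:\mathbb Z_N\to\mathbb C$, and put
$$\langle u,v\rangle=\frac1N\sum_t u(t)\overline{v(t)},\qquad \|u\|^2=\langle u,u\rangle,\qquad \chi_f(t)=e^{2\pi i ft/N}.$$
The **DFT** of $x$ is $\hat x(f)=\langle x,\chi_f\rangle$. For a set $S$ of frequencies, $V_S$ is the span of $\{\chi_f:f\in S\}$ and $P_S$ is the orthogonal projection onto it. A signal is **$k$-sparse** if it lies in some $V_S$ with $|S|\le k$. The **best $k$-term error** is
$$\sigma=\min_{|S|\le k}\|x-P_Sx\|,$$
and $\|x\|/\sigma$ is the **signal-to-noise ratio**. The **sparse DFT problem** is to list the frequencies and coefficients of an $O(k)$-sparse $y$ with
$$\|x-y\|^2\le(1+\varepsilon)\sigma^2. \tag{1}$$

Two properties of the DFT are used below. The first is conservation of energy, $\|u\|^2=\sum_f|\hat u(f)|^2$. The second is $|\chi_f(t)|=1$. By Cauchy–Schwarz, it implies that for a set $A$ of density $\mu(A)=|A|/N$,
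$$\|P_S(u1_A)\|^2\le |S|\,\mu(A)\,\|u\|^2. \tag{2}$$

For fixed $\varepsilon$, the best classical algorithms read $O(k\log N)$ samples in one dimension or any fixed dimension [3, 4]. They assume an estimate of $\sigma$ and a polynomial signal-to-noise ratio. In arbitrary dimension the best bound is $O(k\log k\log N)$ [5, 6], and on the Boolean cube it is $O(k\log N(\log\log N)^2)$ [7]. Some dependence on $N$ is unavoidable, since even adaptive classical algorithms need $\Omega(k\log(N/k)/\log\log N)$ samples [2]. Can a quantum algorithm achieve (1) with a constant number of queries per coefficient, however long the signal is?

### B. Introduction of the Quantum Tools

**Introduction of quantum queries.** The signal is accessed through the unitary $|t\rangle|z\rangle\mapsto|t\rangle|z\oplus x(t)\rangle$, and one use of it is one **query**. No norm, peak value or preprocessed form of $x$ is supplied. Arithmetic and single-qubit rotations are treated as exact operations of unit cost.

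**Introduction of the quantum DFT with classical output.** Pang and Hu [1] find the large coefficients by Grover search over the rows of the DFT matrix, and state a cost of $O(\sqrt{kN})$ iterations. Each iteration evaluates an inner product with the whole signal, so all $N$ samples must be loaded.

**Introduction of Fourier sampling.** The quantum Fourier transform (QFT) $|f\rangle\mapsto N^{-1/2}\sum_t\chi_f(t)|t\rangle$ takes $\operatorname{polylog}N$ operations for every $N$ [8]. Applying its inverse to a state proportional to $\sum_tx(t)|t\rangle$ and measuring gives $f$ with probability proportional to $|\hat x(f)|^2$ [9].

For $\pm1$-valued functions this state is cheap to prepare. Exactly $k$-sparse Boolean functions can be learned from $O(k^{3/2}\log^2k)$ quantum examples [10], recently improved by Ye to $O(k\log^2k/\log\log k)$ [11]. Quantum examples are a weaker resource than queries, but these results rely on Boolean values and exact sparsity. Sparse tomography [12] and quantum matching pursuit [13] allow general amplitudes, but take the state preparation as given.

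**Introduction of quantum rejection sampling.** Preparing the state from queries by rejection sampling [14] and amplitude amplification [15] costs about $\max_t|x(t)|/\|x\|$ queries per copy. This ratio is $\sqrt k$ even for the $k$-sparse comb $x(t)=1[k\text{ divides }t]$, where $k$ divides $N$. So $k$ Fourier samples obtained in this way cost $k^{3/2}$ queries, and noise can raise the ratio further.

The cost falls if one knows a good pointwise upper bound on $|x|$, called an envelope. Hamoudi [16] builds one by searching for the largest entries, at a cost that grows as $\sqrt N$.

**The idea of this paper.** We learn the envelope from measurements of the state itself. A perceptron is trained to predict the peaks of the signal, using sampled points as examples and sampled frequencies as features. The predicted peaks enter the envelope, and the others are deleted. Lemma 2 shows that the deletion hardly changes any fixed set of $k$ coefficients. Each round halves the cost of preparing the state, and both the costs and the errors of the rounds form geometric series.

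## II. 1-Dimensional Sparse Quantum DFT (1D SQDFT)

We assume $2k\le N$, since otherwise the whole signal can be read. All constants are absolute, and they are not optimized.

### First, construct the data structures (DS) and unitary operations.

**DS1.** A signal $g$ is **available** if $g(t)$ is a known function of the pair $(t,x(t))$. An example is $x-y$ for a stored sparse $y$.

**DS2.** An **envelope of size $K\ge1$** for $g$ is a list of signals $w_1,\dots,w_p$, stored by their nonzero DFT coefficients, such that
$$|g(t)|^2\le w(t)^2:=\sum_j|w_j(t)|^2\ \text{ for all }t,\qquad \sum_j\|w_j\|^2\le K^2.$$
By appending a constant signal, we may assume that the last sum equals $K^2$.

**DS3.** For an available $g$ with an envelope, define a two-query unitary as follows.

1. Prepare $K^{-1}\sum_{j,f}\hat w_j(f)|j\rangle|f\rangle$ and apply the QFT to the second register.
2. Controlled on $t$, rotate $\sum_jw_j(t)|j\rangle$ to $w(t)|0\rangle$.
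3. Query $x(t)$, rotate a flag qubit so that $|1\rangle$ has amplitude $g(t)/w(t)$, and undo the query.

The component with flag 1 is $(K\sqrt N)^{-1}\sum_tg(t)|t\rangle$, which has norm $\|g\|/K$.

**DS4.** Let $h$ be the largest odd integer at most $K$. Apply $(h-1)/2$ rounds of amplitude amplification to DS3 and measure the flag. If it is 0, return nothing. If it is 1, either measure $t$, giving a **time sample**, or apply the inverse QFT and measure $f$, giving a **frequency sample**. Either kind costs at most $2K$ queries.

**Lemma 1.** *If $\|g\|\le1$, there is a number $\kappa\in[1/25,1]$, depending only on $\|g\|$ and $K$, such that a time sample equals $t$ with probability $\kappa|g(t)|^2/N$ and a frequency sample equals $f$ with probability $\kappa|\hat g(f)|^2$.*

*Proof.* Assume $g\neq0$ and let $\sin\theta=\|g\|/K$. Amplification keeps the direction of the flagged component and changes its norm to $\sin h\theta$ [15]. So $\kappa=\sin^2(h\theta)/\|g\|^2$. Since $K/3\le h\le K$, we have $h\theta\le\pi/2$ and $\frac{2}{3\pi}\|g\|\le\sin h\theta\le\|g\|$. ∎

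### Second, design four subroutines.

**Subroutine 1 (shrink the envelope).** The input is an available $g$ with an envelope of size $K$, a level $\tau\ge1$ and an integer $n\geq1$.

**Step 1.** Put $A=\{t:|g(t)|>\tau\}$, $\eta=\tau^2/n$, $v_1=0$ and $L_1=\emptyset$.

**Step 2.** For $i=1,\dots,n$, let $e_i$ consist of the peaks that $v_i$ does not predict:
$$e_i(t)=\begin{cases}g(t)&\text{if }t\in A\text{ and }\operatorname{Re}\big(v_i(t)/g(t)\big)<1,\\0&\text{otherwise.}\end{cases}$$

- **Step 2.1.** Draw a time sample of $g$. If it returns a point $t$ with $e_i(t)\ne0$, put $d_i=\sum_{f\in L_i}\overline{\chi_f(t)}\,\chi_f\big/\overline{g(t)}$. Otherwise put $d_i=0$. Set $v_{i+1}=v_i+\eta d_i$.
- **Step 2.2.** Draw a frequency sample of $e_i$, using the envelope of $g$. If it returns $f_i$, set $L_{i+1}=L_i\cup\{f_i\}$. Otherwise set $L_{i+1}=L_i$.

**Step 3.** Return $g'=g-\frac1n\sum_{i=1}^ne_i$ with the envelope $(\tau,v_1/\sqrt n,\dots,v_n/\sqrt n)$.

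The norm bound in the next proof is Novikoff's perceptron argument [17]. Sampling both points and features appears in kernel learning [18]. The estimator $\xi_i$ is an instance of Maurey's empirical method [19], and Ye [11] also uses it as a proof device.

**Lemma 2.** *Subroutine 1 makes $O(nK)$ queries. Its output is available, satisfies $|g'|\le|g|$, and has an envelope of size $2\tau$. If $\|g\|\le1$, then for every fixed $S$ with $|S|\le k$,*
$$\mathbb E\|P_S(g-g')\|^2\le\frac1n+\frac{710}{\tau}\sqrt{\frac kn}+\frac{4900}{\tau^2}. \tag{3}$$

*Proof.* The query count, availability and $|g'|\le|g|$ are immediate.

*The envelope.* We have $v_i\in V_{L_i}$. If $d_i\neq0$, then $\operatorname{Re}\langle v_i,d_i\rangle=\operatorname{Re}(v_i(t)/g(t))<1$ and $\|d_i\|^2=|L_i|/|g(t)|^2\le n/\tau^2$. Hence $\|v_{i+1}\|^2\le\|v_i\|^2+3\eta$, and
$$\|v_i\|^2\le3\tau^2\qquad(i\le n+1). \tag{4}$$
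If $t\in A$ and $e_i(t)=0$, then $|g(t)|\le|v_i(t)|$. So $|g-e_i|^2\le\tau^2+|v_i|^2$ everywhere. By convexity, $|g'|^2\le\tau^2+\frac1n\sum_i|v_i|^2$, and by (4) this envelope has size $2\tau$.

From now on assume $\|g\|\le1$, so that $\mu(A)\le\tau^{-2}$. Write $\mathbb E_i$ for expectation given the history before iteration $i$. That history determines $e_i$ and $L_i$.

*Frequencies after they enter the list.* Put $B=\sum_iP_{L_i}e_i$. Lemma 1 gives $\mathbb E_id_i=\kappa P_{L_i}e_i$. Here $\kappa$ is the same for all $i$, because all time samples come from $g$. Thus
$$\kappa B=\frac{v_{n+1}}\eta-\sum_i(d_i-\mathbb E_id_i).$$
By (4), the first term has norm at most $\sqrt3\,n/\tau$. The second is a sum of martingale differences, with mean squared norm at most $n^2/\tau^2$. Since $25(\sqrt3+1)<70$,
$$\mathbb E\|B\|^2\le(70n/\tau)^2. \tag{5}$$

*Frequencies before they enter the list.* Put $a_i=P_{S\setminus L_i}e_i$ and $U_i=\sum_{\ell<i}a_\ell$. Then $P_S\sum_ie_i=U_{n+1}+P_SB$, and
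$$\|U_{n+1}\|^2=\sum_i\|a_i\|^2+2\operatorname{Re}\sum_i\langle a_i,U_i\rangle.$$
For $\ell\ge i$, the signal $a_\ell$ has no component on $L_i$. So $P_{L_i}U_i=P_{L_i}U_{n+1}$, which gives
$$\sum_i\langle e_i,U_i\rangle=\sum_i\langle a_i,U_i\rangle+\langle B,U_{n+1}\rangle.$$
Combining these identities,
$$\Big\|P_S\sum_ie_i\Big\|^2=\sum_i\|a_i\|^2+2\operatorname{Re}\sum_i\langle e_i,U_i\rangle+\|P_SB\|^2. \tag{6}$$

*The middle term of (6).* Let $\kappa_i$ be the constant of Lemma 1 for $e_i$. For the analysis only, define
$$\xi_i=\frac{\chi_{f_i}}{\kappa_i\,\overline{\hat e_i(f_i)}}$$
if Step 2.2 returns $f_i\in S\setminus L_i$, and $\xi_i=0$ otherwise. By Lemma 1, $\mathbb E_i\xi_i=a_i$ and $\mathbb E_i|\xi_i(t)|^2\le k/\kappa_i\le25k$ for every $t$.

Put $W_i=\sum_{\ell<i}\xi_\ell$. The nonzero $\xi_\ell$ have distinct frequencies, and $U_i(t)-W_i(t)$ is a martingale. Therefore
$$\mathbb E\|W_{n+1}\|^2\le25kn,\qquad \mathbb E|U_i(t)-W_i(t)|^2\le25kn\quad\text{for every }t.$$

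The signal $e_i$ has norm at most 1 and is supported on $A$, which does not depend on the samples. Hence
$$\mathbb E|\langle e_i,U_i-W_i\rangle|\le\mathbb E\|1_A(U_i-W_i)\|\le5\sqrt{kn}/\tau.$$
Also $W_i=P_{L_i}W_{n+1}$, so $\sum_i\langle e_i,W_i\rangle=\langle B,W_{n+1}\rangle$. By (5) and Cauchy–Schwarz, this has mean modulus at most $350n\sqrt{kn}/\tau$.

The middle term of (6) thus has mean at most $710n\sqrt{kn}/\tau$. The first term is at most $n$, and (5) bounds the last. Dividing by $n^2$ gives (3). ∎

**Subroutine 2 (list the important frequencies).** The input is an available $r$, a sparsity $k$ and a number $0<\delta\le1/2$.

**Step 1.** Let $H$ be the maximum of $|r|$ over $\lceil k/\delta\rceil$ independent uniform points. Put $r_0=r\cdot1[|r|\le H]$. If $H=0$, return the empty list.

**Step 2.** Let $Z$ be the mean of $|r_0|^2$ over $\lceil8(k/\delta)\ln(1/\delta)\rceil$ fresh uniform points. Put $\beta^2=2Z+\delta H^2/k$ and $g=r_0/\beta$. The constant $\sqrt{k/\delta}$ is an envelope for $g$.

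**Step 3.** Let $p\ge0$ be the least integer with $2^{p+1}\ge\sqrt k$. For $i=p-1,\dots,0$, replace $g$ by the output of Subroutine 1 with
$$\tau_i=2^i/\sqrt\delta,\qquad K_i=4\tau_i,\qquad n_i=\lceil2^{-3i/2}k/\delta\rceil.$$

**Step 4.** Draw $\lceil k/\delta\rceil$ frequency samples of the final signal $g^*$, with $K=2/\sqrt\delta$. Return the set $L$ of frequencies obtained.

**Lemma 3.** *Subroutine 2 makes $O(k\delta^{-3/2})$ queries, and $|L|\le\lceil k/\delta\rceil$. There is a constant $C_1\geq1$ such that for every fixed $S$ with $|S|\le k$,*
$$\mathbb E\|P_{S\setminus L}r\|^2\le C_1\delta\|r\|^2.$$

*Proof.* The envelope sizes are valid because $2^{p+1}/\sqrt\delta\ge\sqrt{k/\delta}$ and each round halves the size. For $i<p$ we have $4^i\le k$, so $2^{-3i/2}k/\delta\ge2^{i/2}/\delta\geq1$. Round $i$ therefore costs
$$O(n_iK_i)=O(2^{-i/2}k\delta^{-3/2})$$
queries. These costs sum to $O(k\delta^{-3/2})$, which also covers the other steps.

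By symmetry, a fresh uniform point has $|r|>H$ with probability at most $\delta/k$. So (2) gives
$$\mathbb E\|P_S(r-r_0)\|^2\le\delta\|r\|^2. \tag{7}$$
Also $\mathbb EH^2\le\lceil k/\delta\rceil\|r\|^2$ and $\mathbb EZ\le\|r\|^2$, so $\mathbb E\beta^2\le4\|r\|^2$. When $H=0$ we have $r_0=0$ and take $\beta=0$.

The event $\|r_0\|>\beta$ requires both $\|r_0\|^2>\delta H^2/k$ and $Z<\|r_0\|^2/2$. By the multiplicative Chernoff bound for the variables $|r_0|^2/H^2\in[0,1]$, it has probability at most $\delta$. It contributes at most $\delta\|r\|^2$ to the expectation in the lemma.

Now condition on an outcome of Steps 1 and 2 with $H>0$ and $\|r_0\|\le\beta$. In round $i$, the right side of (3) is $O(\delta2^{-i/4})$. Summing the square roots by Minkowski's inequality gives
$$\mathbb E\|P_S(r_0/\beta-g^*)\|^2=O(\delta).$$
Given $g^*$, Lemma 1 and the inequality $ue^{-cu}\le1/(ec)$ give
$$\mathbb E\|P_{S\setminus L}g^*\|^2\le\sum_{f\in S}|\hat g^*(f)|^2\exp\Big(-\frac{k|\hat g^*(f)|^2}{25\delta}\Big)\le10\delta.$$
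Hence the conditional mean of $\|P_{S\setminus L}r_0\|^2$ is $O(\delta\beta^2)$. Averaging over Steps 1 and 2 and using (7) completes the proof. ∎

**Subroutine 3 (improve an approximation).** The input is a $2k$-sparse $y$ and a number $0<\delta\le1/2$. The list, estimate and prune pattern is that of CoSaMP [20], and keeping $2k$ terms follows Price and Woodruff [21]. Medians of complex numbers are taken separately in the real and imaginary parts.

**Step 1.** Run Subroutine 2 on $r=x-y$. Let $L$ be its output together with the frequencies of $y$.

**Step 2.** Draw five independent groups of $M=\lceil k\delta^{-3/2}\rceil$ uniform points. For $f\in L$, let $z_f$ be the median of the five sample means of $r\overline{\chi_f}$. Put $b_f=\hat y(f)+z_f$.

**Step 3.** Let $J$ consist of the $2k$ elements of $L$ with the largest $|b_f|$, or all of $L$ if it has fewer. Return $y'=\sum_{f\in J}b_f\chi_f$.

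**Lemma 4.** *Subroutine 3 makes $O(k\delta^{-3/2})$ queries. There are a constant $C_2\geq1$ and a random variable $X\ge0$ with*
$$\|x-y'\|^2\le\sigma^2+X,\qquad\mathbb EX\le C_2\delta\|x-y\|^2.$$

*Proof.* The query count follows from Lemma 3. Let $S$ index the $k$ largest coefficients of $x$. Put $\Delta_f=b_f-\hat x(f)$ for $f\in L$, and $D=(S\cap L)\setminus J$. Since $\hat x=\hat r$ outside $L$,
$$\|x-y'\|^2=\sigma^2+\|P_{S\setminus L}r\|^2+\sum_{J}|\Delta_f|^2+\sum_{D}|\hat x(f)|^2-\sum_{J\setminus S}|\hat x(f)|^2.$$
If $D\neq\emptyset$, then $|J|=2k$, so $|J\setminus S|\ge k+|D|\ge2|D|$. With $\lambda=\min_J|b_f|$, the triangle inequality gives
$$|\hat x(f)|^2\le\tfrac43\lambda^2+4|\Delta_f|^2\quad(f\in D),\qquad|\hat x(f)|^2\ge\tfrac23\lambda^2-2|\Delta_f|^2\quad(f\in J).$$
The terms in $\lambda^2$ have a nonpositive sum. Whether or not $D$ is empty, we may therefore take
$$X=\|P_{S\setminus L}r\|^2+4\sum_{f\in J\cup D}|\Delta_f|^2.$$

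Lemma 3 bounds the first term. For the second, condition on $L$. Each sample mean has variance at most $s^2=\|r\|^2/M$. A median of five real estimates errs by more than $u$ only if three of them do, which has probability at most $10(s/u)^6$. Hence $\mathbb E|\Delta_f|^4=O(s^4)$. Since $|J\cup D|\le3k$ and $|L|=O(k/\delta)$, Cauchy–Schwarz gives
$$\mathbb E\sum_{J\cup D}|\Delta_f|^2\le\sqrt{3k}\Big(\sum_{L}\mathbb E|\Delta_f|^4\Big)^{1/2}=O(k\delta^{-1/2}s^2)=O(\delta)\|r\|^2.\qquad∎$$

Repeating Subroutine 3 costs $O(k)$ queries for each halving of the error, which is too much when the signal-to-noise ratio is very large. The last subroutine avoids this cost. Its outer loop follows Cheraghchi and Lyu [6]: it reuses one least-squares sample and charges the search cost to newly found frequencies. Subroutine 2 replaces their classical search.

For a multiset $T$ of points, let $\|u\|_T^2$ be the mean of $|u|^2$ over $T$. Suppose $I$ is a fixed set of $d$ frequencies and $T$ consists of $M$ independent uniform points. The matrix Chernoff bound [22] gives
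$$\tfrac12\|v\|^2\le\|v\|_T^2\le\tfrac32\|v\|^2\qquad\text{for all }v\in V_I, \tag{8}$$
except with probability at most $2d\,e^{-M/(12d)}$. Fix $M=O(k\log2k)$ so that this is at most $0.01$ for $d\le2k$. Put $\alpha=1/2000$.

**Subroutine 4 (a coarse approximation at any signal-to-noise ratio).**

**Step 1.** Query $x$ on a multiset $T$ of $M$ uniform points. For a frequency set $I$, let $y_I$ minimize $\|x-v\|_T$ over $v\in V_I$, and let $\rho(I)$ be the minimum. Start with $I=\emptyset$.

**Step 2 (one phase).** Put $I_0=I$, $r=x-y_{I_0}$ and $\rho=\rho(I_0)$. For $j=1,2,4,\dots$ up to $4k$, perform the following round.

- **Step 2.1.** Run Subroutine 2 on $r$ independently $O(\log2k)$ times, with sparsity $j$ and $\delta=\alpha^2/(2C_1)$. Let $L$ be the union of the lists.
- **Step 2.2.** Draw $O(\log2k)$ groups of $O(j)$ fresh uniform points. Estimate every $\hat r(f)$, $f\in L$, by the median of the group means.
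- **Step 2.3.** Add to $I$ every $f\in L$ whose estimate has modulus at least $30\alpha\rho/\sqrt j$.
- **Step 2.4.** If $\rho(I)\le\rho/2$, begin a new phase.

**Step 3.** Leave Step 2 when a phase runs out of values of $j$, or when an addition would make $|I|>2k$, or when the query count would exceed a sufficiently large constant times $k\log2k$. Return the least-squares fit $y\in V_I$ of $x$ on $M$ fresh uniform points.

**Lemma 5.** *Subroutine 4 makes $O(k\log2k)$ queries and returns a $2k$-sparse $y$. There is a constant $C_3\geq1$ such that $\|x-y\|^2\le C_3\sigma^2$ with probability at least $0.95$.*

*Proof.* Step 3 enforces the query bound and the sparsity. Let $S^*$ index the $2k$ largest coefficients of $x$. Every $f\notin S^*$ has $|\hat x(f)|\le\sigma/\sqrt k$.

With probability at least $0.98$, (8) holds on $V_{S^*}$ and, by Markov's inequality, $\|x-P_{S^*}x\|_T\le10\sigma$. Fix such a $T$. Put $m(I)=\|P_{S^*\setminus I}x\|$. For all $I\subseteq S^*$,
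$$\rho(I)\le2m(I)+10\sigma,\qquad m(I)\le\|P_{S^*}x-y_I\|\le2\rho(I)+20\sigma. \tag{9}$$
Call a phase *active* if $I_0\subseteq S^*$ and $m:=m(I_0)>\sigma/\alpha$. In an active phase, (9) gives
$$m/3\le\rho\le3m,\qquad\|r\|\le5m.$$
Let $S'\subseteq S^*\setminus I_0$ be a smallest set with $m(I_0\cup S')\le\alpha m$, and put $j^*=|S'|$. Then $1\le j^*\le2k$.

Call a round of an active phase *faulty* if either of the following happens:

- some estimate errs by more than $\alpha\|r\|/\sqrt j$;
- $j\ge j^*$ and $\|P_{S'\setminus L}r\|>\alpha\|r\|$.

By Lemma 3 and Markov's inequality, each run in Step 2.1 rules out the second event with probability at least $1/2$. The median-of-means bound controls the first. So, for any desired constant $c>0$, the constants in Steps 2.1 and 2.2 can make each round faulty with conditional probability at most $c/k$. We now study the run up to its first fault.

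*Only elements of $S^*$ are added in an active phase.* The estimates err by at most $15\alpha\rho/\sqrt j$, and $\hat r=\hat x$ outside $I_0$. A newly added $f$ therefore has
$$|\hat x(f)|\ge15\alpha\rho/\sqrt j\ge5\alpha m/(2\sqrt k)>\sigma/\sqrt k.$$

*An active phase ends by its first round with $j\ge j^*$.* In that round, a listed frequency left outside $I$ has $|\hat x(f)|\le45\alpha\rho/\sqrt j\le135\alpha m/\sqrt j$. Split $S^*\setminus I$ into the frequencies outside $S'$, the unlisted ones in $S'$, and the listed ones in $S'$. This gives $m(I)\le(1+5+135)\alpha m$. By (9), $\rho(I)\le292\alpha m\le m/6\le\rho/2$. The phase thus has $O(j^*)$ rounds and costs $O(j^*\log2k)$ queries.

*The values $j^*$ sum to at most $60k$.* Let $I_1\subseteq I_2\subseteq\cdots$ be the starting sets of the active phases. Since $\rho$ at least halves in each phase,
$$m(I_{i+15})\le9\cdot2^{-15}m(I_i)\le\alpha m(I_i).$$
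The minimality of $S'$ gives $j_i^*\le|I_{i+15}|-|I_i|$. These bounds sum to at most $30k$, and the last 15 active phases add at most $30k$.

The active phases therefore contain $O(k)$ rounds and fit within the query budget. For small $c$, none of these rounds is faulty with probability at least $0.99$. In that case the run reaches a set $I\subseteq S^*$ with $m(I)\le\sigma/\alpha$. Since $I$ only grows, the final set satisfies $\|x-P_Ix\|\le(1+1/\alpha)\sigma$.

Finally, with probability at least $0.98$, the fresh sample $T'$ satisfies (8) on $V_I$ and $\|x-P_Ix\|_{T'}\le10\|x-P_Ix\|$. The signal $y-P_Ix$ is the projection of $x-P_Ix$ onto $V_I$ in the empirical inner product. So $\|y-P_Ix\|\le20\|x-P_Ix\|$, and $\|x-y\|=O(\sigma)$. ∎

### Third, design the 1D SQDFT algorithm.

The parameters are $k\ge1$, $0<\varepsilon\le1$ and $2\le R\le\infty$.

**Step 1.** If $R\le2k$, start from $y=0$ and apply Subroutine 3 with $\delta=1/(2C_2)$ a total of $\lceil2\log_2R\rceil$ times. Otherwise take $y$ from Subroutine 4.

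**Step 2.** Apply Subroutine 3 once with $\delta=\varepsilon/(30C_2C_3)$, and output the result.

**Theorem 1.** *For every $x:\mathbb Z_N\to\mathbb C$, with probability at least $0.9$, the algorithm outputs a $2k$-sparse $y$ with*
$$\|x-y\|^2\le\sigma^2+\varepsilon\max\{\sigma^2,\|x\|^2/R^2\}.$$
*In particular, it achieves (1) whenever $\|x\|\le R\sigma$, and for every signal when $R=\infty$. On every run it uses*
$$O\big(k\varepsilon^{-3/2}+k\log\min\{2k,R\}\big)$$
*queries and $\operatorname{poly}(k/\varepsilon,\log N)$ other operations.*

*Proof.* Put $\Lambda=\max\{\sigma^2,\|x\|^2/R^2\}$.

Suppose $R\le2k$. By Lemma 4, each application in Step 1 turns a mean squared error $E$ into at most $\sigma^2+E/2$. Step 1 thus ends with mean squared error at most $3\Lambda$. In Step 2, $\mathbb EX\le\varepsilon\Lambda/10$, and Markov's inequality gives the claim.

Suppose $R>2k$. Given that Subroutine 4 succeeds, $\mathbb EX\le\varepsilon\sigma^2/30$. The total failure probability is at most $0.05+1/30<0.1$.

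The query count follows from Lemmas 4 and 5. All stored signals together have $\operatorname{poly}(k/\varepsilon)$ nonzero coefficients. The other operations evaluate these signals, prepare sparse states, apply QFTs and solve least-squares problems of size $\operatorname{poly}(k)$. ∎

For fixed $\varepsilon$ and $R$, the cost is $O(k)$ queries, a factor $\log N$ below the best classical bound. Section IV shows that this is optimal. For $R=\infty$ the cost is $O(k\log2k)$, which is below the classical lower bound of [2] whenever $\log k=o(\log N/\log\log N)$. That case includes exact recovery of every $k$-sparse complex signal.

The gain is in queries. The number of other operations is polynomial, and it is not claimed to improve on the running time of classical sparse FFTs. The classical dependence on accuracy is $1/\varepsilon$ [4], so the bound of [4] is the smaller one when $1/\varepsilon$ is much larger than $\log^2N$.

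## III. 2D and Higher-Dimensional SQDFT

The 2D DFT of an $N\times N$ image is the Fourier transform on the group $\mathbb Z_N\times\mathbb Z_N$. We apply the algorithm to this group directly, with no separate row and column passes. More generally, let $G=\mathbb Z_{N_1}\times\cdots\times\mathbb Z_{N_d}$.

**First,** replace $\chi_f(t)$ by $\exp(2\pi i\sum_jf_jt_j/N_j)$, and take all averages over $G$.

**Second,** replace the QFT in DS3 and DS4 by the tensor product of the QFTs of the factors.

**Theorem 2.** *Theorem 1 holds on every such group $G$, with $N=|G|$ and the same constants.*

*Proof.* The error and query bounds of Section II use only that the $\chi_f$ form an orthonormal basis and have modulus 1. Evaluating a character and applying the QFT each take $\operatorname{polylog}|G|$ operations. ∎

For fixed $\varepsilon$, the bound $O(k\log k\log N)$ of [5, 6] thus becomes $O(k\log 2k)$, with no assumption on the signal or the side lengths.

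## IV. Lower Bound for SQDFT

The proof hides $\Omega(k)$ bits in the local biases of a random $\pm1$ signal and applies Ambainis's adversary method [23]. The same rate is known for general multivariate mean estimation [24].

**Theorem 3.** *There is a constant $C$ with the following property. Let $G$ be as in Section III, let $0<\varepsilon\le1$, and suppose $N=|G|\ge C(k/\varepsilon)\log 2N$. Suppose that, for every $x:G\to\{\pm1\}$ with $\|x\|\le200\sigma$, a quantum algorithm outputs a $2k$-sparse $y$ satisfying (1) with probability at least $0.9$. Then it makes $\Omega(k/\sqrt\varepsilon)$ queries.*

*Proof.* Put $a=10^{-4}$.

**First, divide $G$ into cells.** Choose $i$ with $n_0=N_1\cdots N_{i-1}\le k<n_0N_i$. Put
$$k'=\lfloor k/n_0\rfloor,\qquad F=\lfloor(k'-1)/2\rfloor,\qquad q'=\max\{1,\lfloor aF\rfloor\}.$$
Cut $\mathbb Z_{N_i}$ into $q'$ intervals whose lengths differ by at most 1. A cell $c$ fixes the first $i-1$ coordinates and the interval containing the $i$th. There are $q=n_0q'=\Omega(k)$ cells, each of density at least $1/(2q)$.

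Let $S$ consist of the frequencies with $|f_i|\le F$ and $f_j=0$ for $j>i$. Then $|S|\le k$ and
$$\sum_c\|1_c-P_S1_c\|^2\le a. \tag{10}$$
Indeed, the sum is zero if $q'=1$. Otherwise, the coefficient of an interval at $0<|f_i|\le N_i/2$ has modulus at most $1/(2|f_i|)$, so the sum is at most $q'/(2F)\le a$.

**Second, hide one bit in each cell.** Put $\gamma^2=\varepsilon/(a+\varepsilon)$, so that
$$\varepsilon(1-\gamma^2)=a\gamma^2,\qquad\varepsilon/2\le\gamma^2\le\varepsilon/a.$$
Choose $b\in\{\pm1\}^q$ uniformly and set $h=\gamma\sum_cb_c1_c$. Draw the values $x(t)\in\{\pm1\}$ independently with means $h(t)$, and put $\zeta=x-h$. With probability at least $0.98$,
$$\|h-P_Sh\|^2\le100a\gamma^2,\qquad\|P_J\zeta\|\le a\gamma/8\quad\text{for all }|J|\le2k.$$
The first bound follows from (10) and Markov's inequality. The second holds for large $C$, because Hoeffding's inequality and a union bound give $\max_f|\hat\zeta(f)|^2=O(\log(2N)/N)$ with probability $0.99$.

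Assume both bounds. Since $\gamma^2\le1/(1+a)$, we have $\sigma^2\ge1-\gamma^2(1+a/8)^2\ge a/4$. So $x$ satisfies the promise. Also $\sigma^2\le1-\|P_Sx\|^2\le1-\gamma^2+101a\gamma^2$. If $y$ satisfies (1), then $\|x-y\|^2\le1-\gamma^2+203a\gamma^2$, and
$$\|y-h\|^2=\|x-y\|^2-1+\gamma^2+2\operatorname{Re}\langle y,\zeta\rangle\le203a\gamma^2+\frac{a\gamma}4\big(\gamma+\|y-h\|\big).$$
This implies $\|y-h\|^2\le204a\gamma^2$.

Guess $b_c$ to be the sign of the mean of $\operatorname{Re}y$ on $c$. Each wrong guess contributes at least $\gamma^2/(2q)$ to $\|y-h\|^2$, so at most $5\%$ of the guesses are wrong. Overall, the expected fraction of correct guesses is at least $0.88\cdot0.95>3/4$.

**Third, bound the progress of one query.** Represent each $x(t)$ by a qubit in the state $Y_{b_c}|0\rangle$, where $c$ is the cell of $t$ and $Y_\pm$ is the real rotation by $\pi/4\mp\frac12\arcsin\gamma$. A query at $t$ is controlled by this qubit. This reproduces the distribution of $x$ given $b$.

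Defer all measurements. Let $\psi_b$ be the joint state of the algorithm and these qubits after the rotations $Y_{b_c}$ are undone. Initially $\psi_b$ does not depend on $b$. A query acts on it as a unitary $O_b$ that is block diagonal in $t$.

Let $b^c$ be $b$ with bit $c$ flipped, and let $\Pi_c$ project the query index onto $c$. Then $O_b-O_{b^c}$ vanishes outside the range of $\Pi_c$, and its norm is at most $2\|Y_+-Y_-\|\le4\gamma$. So one query increases $\|\psi_b-\psi_{b^c}\|^2$ by at most
$$8\gamma\|\Pi_c\psi_b\|\,\|\Pi_c\psi_{b^c}\|\le4\gamma\big(\|\Pi_c\psi_b\|^2+\|\Pi_c\psi_{b^c}\|^2\big).$$
Hence $\Gamma=\sum_c\mathbb E_b\|\psi_b-\psi_{b^c}\|^2$ starts at 0 and grows by at most $8\gamma$ per query.

At the end, bit $c$ is guessed correctly with probability at most $\frac12+\frac12\mathbb E_b\|\psi_b-\psi_{b^c}\|$. An average success rate of $3/4$ forces $\Gamma\ge q/4$, by Jensen's inequality. The number of queries is therefore at least $q/(32\gamma)=\Omega(k/\sqrt\varepsilon)$. ∎

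For fixed $\varepsilon$ and fixed $R\ge200$, Theorems 1–3 show that the quantum query complexity is $\Theta(k)$ on every finite abelian group in this range of $N$. Two gaps remain open: the factor $\log k$ for unbounded $R$, and the exponent of $1/\varepsilon$, which lies between $1/2$ and $3/2$.

## V. Using SQDFT to Calculate Convolution

The normalized **periodic convolution** of two signals is $(u*v)(t)=\frac1N\sum_su(s)v(t-s)$, and its DFT is $\hat u(f)\hat v(f)$. The convolution method of [1] is efficient only when the inputs have few large coefficients. The following algorithm needs no such assumption. It takes query access to $u$ and $v$, and a number $0<\delta\le1/2$.

**Step 1.** Run Subroutine 2 on $u$ with sparsity 1. This gives a list $L$ of at most $M=\lceil1/\delta\rceil$ frequencies.

**Step 2.** For $f\in L$, let $a_f$ and $b_f$ be the sample means of $u\overline{\chi_f}$ and $v\overline{\chi_f}$, taken over two independent groups of $M$ uniform points.

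**Step 3.** Output $w=\sum_{f\in L}a_fb_f\chi_f$.

**Theorem 4.** *For all $u$ and $v$, this algorithm makes $O(\delta^{-3/2})$ queries, and*
$$\mathbb E\|u*v-w\|^2\le(C_1+3)\,\delta\,\|u\|^2\|v\|^2.$$

*Proof.* The query count follows from Lemma 3. The same lemma with $S=\{f\}$ gives $|\hat u(f)|^2\Pr[f\notin L]\le C_1\delta\|u\|^2$ for every $f$. Multiplying by $|\hat v(f)|^2$ and summing shows that the unlisted frequencies contribute at most $C_1\delta\|u\|^2\|v\|^2$.

Given $L$, the estimates $a_f$ and $b_f$ are independent and unbiased, so
$$\mathbb E|a_fb_f-\hat u(f)\hat v(f)|^2\le\frac{|\hat u(f)|^2\|v\|^2+|\hat v(f)|^2\|u\|^2}{M}+\frac{\|u\|^2\|v\|^2}{M^2}.$$
The sum over $f\in L$ is at most $3\|u\|^2\|v\|^2/M$. ∎

## References

[1] C.-Y. Pang and B.-Q. Hu, Quantum discrete Fourier transform with classical output for signal processing, arXiv:0706.2451 (2007).

[2] H. Hassanieh, P. Indyk, D. Katabi and E. Price, Nearly optimal sparse Fourier transform, STOC 2012.

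[3] P. Indyk and M. Kapralov, Sample-optimal Fourier sampling in any constant dimension, FOCS 2014.

[4] M. Kapralov, Sample efficient estimation and recovery in sparse FFT via isolation on average, FOCS 2017.

[5] V. Nakos, Z. Song and Z. Wang, (Nearly) sample-optimal sparse Fourier transform in any dimension; RIPless and filterless, FOCS 2019.

[6] M. Cheraghchi and J. Lyu, A nonadaptive sparse Fourier transform in every dimension, arXiv:2611.25334 (2026).

[7] A. Amrollahi, A. Zandieh, M. Kapralov and A. Krause, Efficiently learning Fourier sparse set functions, NeurIPS 2019.

[8] M. Mosca and C. Zalka, Exact quantum Fourier transforms and discrete logarithm algorithms, Int. J. Quantum Inf. 2 (2004).

[9] E. Bernstein and U. Vazirani, Quantum complexity theory, SIAM J. Comput. 26 (1997).

[10] S. Arunachalam, S. Chakraborty, T. Lee, M. Paraashar and R. de Wolf, Two new results about quantum exact learning, Quantum 5, 587 (2021).

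[11] Z. Ye, Nearly optimal quantum sample complexity of learning Fourier-sparse Boolean functions, arXiv:2610.17648 (2026).

[12] J. van Apeldoorn, A. Cornelissen, A. Gilyén and G. Nannicini, Quantum tomography using state-preparation unitaries, SODA 2023.

[13] A. Bellante, S. Vanerio and S. Zanero, Quantum sparse recovery and quantum orthogonal matching pursuit, arXiv:2510.06925 (2025).

[14] M. Ozols, M. Roetteler and J. Roland, Quantum rejection sampling, arXiv:1103.2774 (2011).

[15] G. Brassard, P. Høyer, M. Mosca and A. Tapp, Quantum amplitude amplification and estimation, Contemp. Math. 305 (2002).

[16] Y. Hamoudi, Preparing many copies of a quantum state in the black-box model, arXiv:2207.11014 (2022).

[17] A. Novikoff, On convergence proofs on perceptrons, Symposium on the Mathematical Theory of Automata (1962).

[18] B. Dai et al., Scalable kernel methods via doubly stochastic gradients, NIPS 2014.

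[19] G. Pisier, Remarques sur un résultat non publié de B. Maurey, Séminaire d'Analyse Fonctionnelle (1980–81).

[20] D. Needell and J. Tropp, CoSaMP: iterative signal recovery from incomplete and inaccurate samples, Appl. Comput. Harmon. Anal. 26 (2009).

[21] E. Price and D. Woodruff, $(1+\epsilon)$-approximate sparse recovery, FOCS 2011.

[22] J. Tropp, User-friendly tail bounds for sums of random matrices, Found. Comput. Math. 12 (2012).

[23] A. Ambainis, Quantum lower bounds by quantum arguments, J. Comput. Syst. Sci. 64 (2002).

[24] A. Cornelissen, Y. Hamoudi and S. Jerbi, Near-optimal quantum algorithms for multivariate mean estimation, STOC 2022.
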